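\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{On gaps and jumps of Parisi measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Parisi measure of the Ising mixed $p$-spin model with covariance function $\xi$ and no external field. First, we show that its support has no gap inside any interval on which $1/\xi''$ is concave. When this concavity holds on $[0,1]$, we obtain the structure of the measure at every temperature. The exponent $-1$ in this criterion is optimal. Next, we settle the prediction that a Parisi measure has an atom at the largest point of its support. The prediction is true if $\xi'''\leq(\xi'')^2/2$ at that point, and hence for every mixture at low enough temperature. It is false in general: with any constant larger than $1/2$, there is an even polynomial mixture whose Parisi measure has no atom at all. The main tool is a log-convexity inequality for the Parisi PDE.
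\end{abstract}

\section{Introduction and main results}

The mixed $p$-spin model is the centered Gaussian process $H_N$ on $\{-1,+1\}^N$ with
\[
\e H_N(\sigma^1)H_N(\sigma^2)=N\xi(R_{1,2}),\qquad R_{1,2}=\frac1N\sum_{i=1}^N\sigma_i^1\sigma_i^2,\qquad \xi(u)=\sum_{p\geq2}\beta_p^2u^p.
\]
We call $\xi$ the mixture and assume $0<\sum_p2^p\beta_p^2<\infty$. There is no external field in this paper. The choice $\xi(u)=\beta_2^2u^2$ is the Sherrington--Kirkpatrick (SK) model. Background can be found in \cite{MPV,Tal11}.

The Parisi formula \cite{Tal06,Pan14} expresses the limiting free energy as the minimum of a functional over the probability measures on $[0,1]$. The minimizer is unique \cite{ACu}. It is called the Parisi measure and is denoted by $\mu_P$. We write $q_M=\max\supp\mu_P$. Auffinger and Chen \cite{AC} drew three predictions about $\mu_P$ from the physics literature.
\begin{itemize}
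\item[$(P1)$] $0\in\supp\mu_P$ at all temperatures.
\item[$(P2)$] At low temperature, $\supp\mu_P$ contains an interval. This is called full replica symmetry breaking (FRSB).
\item[$(P3)$] $\mu_P(\{q_M\})>0$ at all temperatures.
\end{itemize}
They proved $(P1)$, and showed that $\mu_P$ has a smooth density inside any interval of its support. Toward $(P2)$, they excluded measures with one or two atoms at low temperature. They proved $(P3)$ under the conditions
\begin{equation}\label{ACcond}
\xi''(0)>1,\qquad \frac{\xi'''(1)}{6}+\frac23\sqrt{\xi''(1)}\leq1.
\end{equation}
Property $(P3)$ is a hypothesis in Talagrand's construction of pure states \cite[Theorem 15.4.4]{Tal11}.

Much more is now known for pure models. In the SK model, the support is infinite at zero temperature \cite{ACZ}. Zhou \cite{Zhou} proved that just below the critical temperature it is an interval with an atom at the top, and Lopatto \cite{Lop} extended this to the whole low temperature phase. See \cite{Lop2} for the model with a field and \cite{HBC,OAI} for zero temperature. The pure $p$-spin model is treated by Zhou \cite{Zhou2}. For mixed models, Pei \cite{Pei} obtained interval support near the critical SK mixture $u^2/2$, and Aronow and Lopatto \cite{AL} studied finite-step breaking of arbitrary depth.

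Our first result concerns $(P2)$. Its concavity hypothesis is unchanged when $\xi$ is multiplied by a constant, so it does not involve the temperature.

\begin{theorem}\label{thm1}
The following statements hold.
\begin{itemize}
\item[$(i)$] If $\xi''>0$ and $1/\xi''$ is concave on an interval $I\subset[0,1]$, then $I\cap\supp\mu_P$ is connected.
\item[$(ii)$] Suppose that $\xi''(0)>0$ and $1/\xi''$ is concave on $[0,1]$. If $\xi''(0)\leq1$, then $\mu_P=\delta_0$. If $\xi''(0)>1$, then $\supp\mu_P=[0,q_M]$ with $0<q_M<1$, the measure has a smooth and strictly positive density on $(0,q_M)$, and
\[
\mu_P(\{0\})=\frac{\xi'''(0)}{2\xi''(0)^{3/2}},\qquad \mu_P(\{q_M\})>0.
\]
\item[$(iii)$] For every $\alpha\in(0,1)$ there is a mixture such that $(\xi'')^{-\alpha}$ is concave on $[0,1]$ and $\supp\mu_P$ is not connected.
\end{itemize}
\end{theorem}

The SK model is the case of constant $\xi''$. For spherical spins the corresponding condition is the concavity of $(\xi'')^{-1/2}$; see \cite[Example 4]{AC}. Part $(iii)$ shows that for Ising spins the right exponent is $-1$.

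\begin{example}[$(2+p)$-spin model]
Concavity of $1/\xi''$ means $\xi''\xi''''\geq2(\xi''')^2$. For $\xi(u)=\beta_2^2u^2+\beta_p^2u^p$ with $p\geq4$, this holds on $[0,1]$ exactly when
\[
p(p-1)^2\beta_p^2\leq2(p-3)\beta_2^2.
\]
Such a model is therefore FRSB for all $\beta_2^2>1/2$.
\end{example}

\begin{example}[all even interactions]
Part $(ii)$ applies to $\xi(u)=\beta^2(\cosh au-1)$ for every $\beta>0$ when $0<a\leq\log(1+\sqrt2)$.
\end{example}

The next two theorems decide $(P3)$. An isolated point of the support is always an atom, so only the other case needs attention.

\begin{theorem}\label{thm2}
If $q_M$ is not isolated in $\supp\mu_P$, then, with $\lambda_M=\xi'''(q_M)/\xi''(q_M)^2$,
\begin{equation}\label{jump}
\mu_P(\{q_M\})>3-(4+\lambda_M)\min\Big\{\frac23,\frac{(1-q_M)\xi''(q_M)}{2}\Big\}\geq\frac{1-2\lambda_M}{3}.
\end{equation}
Consequently, $\mu_P(\{q_M\})>0$ for every mixture that satisfies
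\begin{equation}\label{half}
\xi'''(q_M)\leq\tfrac12\,\xi''(q_M)^2.
\end{equation}
Condition \eqref{half} holds whenever $\xi(1)\geq\max\{8\log2,\sqrt{2\xi'''(1)}\}$.
\end{theorem}

Thus, for any mixture $\xi$, the model $\beta^2\xi$ satisfies $(P3)$ for all large $\beta$. The bound \eqref{jump} also covers the range \eqref{ACcond}, as we check after its proof. For the SK model itself, a larger lower bound on the atom at low temperature is given in \cite{Lop}. Our last theorem shows that the constant $1/2$ in \eqref{half} cannot be increased, and that $(P3)$ is false.

\begin{theorem}\label{thm3}
For every $\delta>0$ there is an even mixture $\xi$ with $\xi'''\leq(\frac12+\delta)(\xi'')^2$ on $[0,1]$ whose Parisi measure has no atoms. More precisely, $\supp\mu_P=[0,q_M]$, and $\mu_P$ has a density that is infinitely differentiable on $[0,q_M]$ and vanishes at $q_M$. One can take $\xi$ to be a polynomial. One can also take it to have $\beta_p\neq0$ for all even $p$.
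\end{theorem}

When $\beta_p\neq0$, the $p$-th moment of $R_{1,2}$ under the averaged Gibbs measure converges to that of $\mu_P$ \cite{TalPM,Pan08}. So for the second kind of mixture in Theorem \ref{thm3}, the limit law of $|R_{1,2}|$ is absolutely continuous.

The proofs rest on a property of the self-consistency function $\Gamma$ of \cite{AC}, viewed in the time $t=\xi'(u)$ on an interval that carries no mass. Lopatto \cite{Lop} showed that $\Gamma''$ can only cross zero upward there. Strict convexity of $\Gamma'$ appears in \cite{Pei}, where it is deduced from an inequality in a preprint of OpenAI. We prove the stronger statement that $\log\Gamma'$ is strictly convex. Our starting point is Lopatto's shape inequalities and his way of differentiating $\Gamma''/\Gamma'$. We add a new shape inequality and a quantitative covariance bound.

In Section \ref{sec2} we recall the Parisi PDE and prove the shape inequalities. Section \ref{sec3} contains the estimates on $\Gamma$ and the optimality conditions. The three theorems are proved in Section \ref{sec4}. An elementary construction needed for Theorem \ref{thm3} is left to the Appendix.

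\section{The Parisi PDE and the shape of its solutions}\label{sec2}

Let $\mathcal M$ be the set of nondecreasing right-continuous functions $m:[0,\infty)\to[0,1]$ that equal $1$ on some half-line $[T,\infty)$. For $m\in\mathcal M$, let $\Phi$ solve
\[
\Phi_t+\tfrac12\big(\Phi_{xx}+m(t)\Phi_x^2\big)=0,\qquad \Phi(t,x)=\log\cosh x+\tfrac12(T-t)\quad\text{for }t\geq T.
\]
The $x$-derivatives of $\Phi$ do not depend on the choice of $T$. With $W$ a standard Brownian motion, set
\[
dX_t=m(t)\Phi_x(t,X_t)\,dt+dW_t,\quad X_0=0,\qquad U_j(t)=\partial_x^j\Phi(t,X_t),\qquad\Gamma(t)=\e U_1(t)^2.
\]
Given a mixture $\xi$, let $q$ be the inverse function of $\xi'$ and let $T=\xi'(1)$. A probability measure $\mu$ on $[0,1]$ corresponds to $m(t)=\mu([0,q(t)])$, $t\leq T$, and the Parisi functional is
\[
\mathcal P(\mu)=\log2+\Phi(0,0)-\frac12\int_0^Tq(t)m(t)\,dt.
\]

We use the following facts from \cite[Propositions 1, 2 and 5]{AC}. The function $\Phi$ is even in $x$. For fixed $T$ and $j\geq1$, the function $\partial_x^j\Phi$ is bounded and continuous, and it depends continuously, in the uniform norm, on $m\in L^1[0,T]$. Moreover, for some $c_T>0$,
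\begin{equation}\label{basic}
|\Phi_x|\leq1,\qquad c_T\cosh^{-2}x\leq\Phi_{xx}\leq1.
\end{equation}
By Gronwall's inequality, the expectation of any polynomial in $X_t$ and the $U_j(t)$ is then jointly continuous in $(m,t)$. By Girsanov's theorem, $X_t$ has a positive density for $t>0$. Finally,
\begin{equation}\label{ito}
dU_j=U_{j+1}\,dW_t-\frac{m(t)}2\sum_{i=1}^{j-1}\binom jiU_{i+1}U_{j-i+1}\,dt.
\end{equation}
This is It\^o's formula when $m$ is a step function, and it follows in general by approximation; compare \cite[Lemma 2]{AC} and \cite[Section 2]{Lop}.

In the rest of this section, $m\in\mathcal M$ is a step function with positive values. Let $\rho(t,\cdot)$ be the density of $X_t$, and put
\begin{gather*}
B=\Phi_x,\qquad C=\Phi_{xx},\qquad c=mC,\qquad z=-\frac{C_x}{2C},\\
k=z-mB,\qquad Y=k_x=z_x-c,\qquad D=zY-Y_x,\qquad\nu=mB-\frac{\rho_x}{\rho}.
\end{gather*}

\begin{proposition}\label{shape}
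For $t>0$ and $x>0$,
\begin{itemize}
\item[$(i)$] $0\leq k\leq1-m$ and $0\leq Y\leq1-m$; in particular, $0\leq z\leq1$ and $z_x\geq0$;
\item[$(ii)$] $-2zY\leq Y_x\leq zY$;
\item[$(iii)$] $\nu_{xx}\leq0$ and $\nu_x\geq1/t$;
\item[$(iv)$] $\nu/B$ is nondecreasing in $x$.
\end{itemize}
\end{proposition}

The lower bounds in $(i)$, the upper bound in $(ii)$ and part $(iii)$ are due to Lopatto \cite{Lop}, who credits the preservation of $\nu_{xx}\leq0$ by the heat flow to Ellis and Newman. The other bounds in $(i)$ and $(ii)$ follow by his method. The additional ingredient is $(iv)$. We prove all parts, using a standard maximum principle.

\begin{lemma}\label{mp}
Let $J=\R$ or $[0,\infty)$. Let $f$ be bounded and continuous on $[0,s_0]\times J$. Suppose that for $s>0$ and $x$ in the interior of $J$, $f$ is smooth and $f_s\geq\frac12f_{xx}+\alpha f_x+\gamma f$, where $x\alpha/(1+x^2)$ and $\gamma$ are bounded above. If $f\geq0$ at $s=0$ and on the boundary of $J$, then $f\geq0$.
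\end{lemma}

\begin{proof}
For $A$ large and any $\delta>0$, the function $f+\delta e^{As}(1+x^2)$ satisfies the differential inequality strictly. It is positive at $s=0$, on the boundary and for large $|x|$. Hence it cannot have a first zero. Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
We first check the growth conditions. On a step of height $m$, the function $e^{m\Phi}$ solves the backward heat equation. This preserves the form $\mathrm{const}\cdot e^{mx}(1+\omega(x))$, where $\omega$ and each of its derivatives are $O(e^{-2x})$ on $\R$. Since $\Phi$ is even and $m\leq1$, this form is equivalent to the statement that $\Phi-x-\mathrm{const}$ and its derivatives are $O(e^{-2x})$ as $x\to\infty$. That statement does not involve $m$ and holds for $\log\cosh x$, so it holds uniformly on $[0,T]$. By \eqref{basic}, $z$ and all its $x$-derivatives are bounded. Also $B\to1$ and $C\to0$ as $x\to\infty$.

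Next, $v=\rho e^{-m\Phi}$ solves the forward heat equation on each step. At a time $t_i$ where $m$ jumps by $\delta_i$, it is multiplied by $e^{-\delta_i\Phi}$. Thus, up to a factor that does not depend on $x$,
\[
v(t,x)=e^{-x^2/2t}\,\e\exp\Big(-\sum_{0<t_i\leq t}\delta_i\Phi\big(t_i,W_{t_i}+\tfrac{t_i}t(x-W_t)\big)\Big).
\]
As $\nu=-v_x/v$, the function $\nu-x/t$ and all its $x$-derivatives are bounded. On the first step, $\nu=x/t$.

\smallskip
\emph{Parts $(i)$ and $(ii)$.} On a step, let $\mathcal L=-\partial_t-\frac12\partial_x^2-(mB-2z)\partial_x$. The PDE gives
\begin{equation}\label{BC}
B_t=kC,\qquad(\log C)_t=Y-2zk.
\end{equation}
It follows that $\mathcal LB=2zC$ and $\mathcal Lz=2zc$. Using $\mathcal L(f_x)=(\mathcal Lf)_x-(c+2Y)f_x$, we obtain
\begin{gather*}
\mathcal Lk=0,\qquad\mathcal LY=-(c+2Y)Y,\\
\mathcal LY_x=-(2c+6Y)Y_x+2czY,\qquad\mathcal L(zY)=(c-2Y)zY-(c+Y)Y_x.
\end{gather*}
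With $\widetilde D=Y_x+2zY$, the last two identities give
\[
\mathcal LD=-(c+5Y)D+3zY^2,\qquad\mathcal L\widetilde D=-(4c+8Y)\widetilde D+12(c+Y)zY.
\]
For $t\geq T$ we have $k=0$. When we cross a jump of size $\delta$ backward in time, the quantities $1-m$, $k$, $Y$, $D$, $\widetilde D$ increase by $\delta$, $\delta B$, $\delta C$, $3\delta zC$, $0$, respectively. By \eqref{basic}, this preserves $(i)$ and $(ii)$. On a step we apply Lemma \ref{mp} in reversed time. On $\R$ it gives $Y\geq0$, then $Y\leq1-m$ and $k\leq1-m$. As $k$ is odd, $k\geq0$ and $z\geq0$ for $x\geq0$. On $[0,\infty)$ it now applies to the odd functions $D$ and $\widetilde D$.

\smallskip
\emph{Part $(iii)$.} On a step, $\nu_t=\frac12\nu_{xx}-\nu\nu_x$. So the odd function $f=-\nu_{xx}$ solves $f_t=\frac12f_{xx}-\nu f_x-3\nu_xf$. It vanishes on the first step. At a jump, $\nu$ increases by $\delta B$ and $f$ increases by $2\delta zC$. Lemma \ref{mp} gives $f\geq0$ for $x\geq0$. Thus $\nu-x/t$ is concave and bounded on $[0,\infty)$, and hence nondecreasing.

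\smallskip
\emph{Part $(iv)$.} We claim that $Ck/B$ is nonincreasing on $(0,\infty)$. Its derivative is
\[
-\frac{C}{B^2}\,(2zkB+kC-YB).
\]
The expression in parentheses vanishes at $0$ and has derivative $B(2z_xk+zY+D)\geq0$, which proves the claim.

The function $r=\nu/B$ is smooth, even and positive, and $r_x$ is bounded for $t$ away from $0$. By \eqref{BC} and the equation for $\nu$,
\[
r_t=\tfrac12r_{xx}+\Big(\frac CB-\nu\Big)r_x-r(r+m)C-2r\,\frac{Ck}B.
\]
Differentiate in $x$. Since $C$ and $Ck/B$ are nonincreasing, $f=r_x$ satisfies, for $x>0$,
\[
f_t\geq\tfrac12f_{xx}+\Big(\frac CB-\nu\Big)f_x+\Big[\Big(\frac CB\Big)_x-\nu_x-(2r+m)C-\frac{2Ck}B\Big]f.
\]
The bracket is nonpositive, and $xC/B\leq1$ because $B$ is concave on $[0,\infty)$. The same concavity shows that $r=x/(tB)$ is nondecreasing on the first step. At a jump, $r$ increases by the constant $\delta$. Lemma \ref{mp} completes the proof.
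\end{proof}

\section{The function $\Gamma$ and Parisi measures}\label{sec3}

Let $m\in\mathcal M$ be arbitrary. With $m=m(t)$, define
\begin{align*}
A_0&=\e U_2^2,\qquad A_1=\e\big[U_3^2-2mU_2^3\big],\qquad A_2=\e\big[U_4^2-12mU_2U_3^2+6m^2U_2^4\big],\\
A_3&=\e\big[U_5^2-20mU_2U_4^2-30mU_3^2U_4+120m^2U_2^2U_3^2-24m^3U_2^5\big].
\end{align*}
By \eqref{ito}, $\Gamma'=A_0$ and $A_0(t)=A_0(0)+\int_0^tA_1$. On an interval where $m$ is constant, we also have $A_1'=A_2$ and $A_2'=A_3$. Set
\[
a_j=A_j/A_0,\qquad\ell=a_1,\qquad Q=a_2-a_1^2.
\]
Then $\ell$ is the right derivative of $\log\Gamma'$. Where $m$ is constant,
\begin{equation}\label{plateau}
\ell'=Q,\qquad\ell''=a_3-3a_1a_2+2a_1^3.
\end{equation}
Our main estimate is the following.

\begin{proposition}\label{logconvex}
For every $m\in\mathcal M$ and $t>0$,
\[
Q(t)\geq\frac7{72t^2}\,\frac{\e X_t^2U_3^2}{\e U_2^2}>0.
\]
In particular, $\log\Gamma'$ is strictly convex on every interval where $m$ is constant.
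\end{proposition}

The second proposition explains the constant $1/2$ in Theorems \ref{thm2} and \ref{thm3}.

\begin{proposition}\label{flat}
For every $m\in\mathcal M$ and $t>0$,
\begin{itemize}
\item[$(i)$] $\Phi_{xx}\geq m(1-\Phi_x^2)$ and $\Gamma'\geq\frac12m^2(1-\Gamma)$;
\item[$(ii)$] $\ell<-\frac12+\frac52(1-m)$;
\item[$(iii)$] $|a_j-(-\frac12)^j|\leq C_1\big(1-m+|\ell+\frac12|\big)$ for $j=1,2,3$, where $C_1$ is an absolute constant.
\end{itemize}
\end{proposition}

Both are proved at the end of this section. We first relate $\Gamma$ to the Parisi measure. The criterion below is from \cite{JT}; see also \cite{Chen}. The last sentence is \cite[Theorems 1 and 5]{AC}.

\begin{proposition}\label{opt}
A probability measure $\mu$ on $[0,1]$ is the Parisi measure if and only if every point of $\xi'(\supp\mu)$ maximizes $G(t)=\int_0^t(\Gamma(s)-q(s))\,ds$ over $[0,\xi'(1)]$. In that case $0\in\supp\mu$, and $\Gamma(t)=q(t)$ and $\xi''(q(t))\Gamma'(t)\leq1$ for all $t\in\xi'(\supp\mu)$.
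\end{proposition}

Note that $q_M<1$, because $\Gamma(T)=\e\tanh^2X_T<1$. Define
\begin{equation}\label{defR}
\lambda=-(\log q')'=\frac{\xi'''(q)}{\xi''(q)^2},\qquad R=\frac{\e U_3^2+\lambda\,\e U_2^2}{2\,\e U_2^3},\qquad\kappa=\frac{2\,\e U_2^3}{\e U_2^2}>0.
\end{equation}
These are continuous functions of $t>0$, and of $t\geq0$ if $\xi''(0)>0$. Since $\lambda=-(1/\xi'')'(q)$, concavity of $1/\xi''$ means that $\lambda'\geq0$. The function $h=\log(\Gamma'/q')$ has right derivative
\begin{equation}\label{hprime}
\ell+\lambda=\kappa\,(R-m),
\end{equation}
and its left derivative is obtained by replacing $m(t)$ with $m(t-)$.

Suppose that $m=R$ on an interval. By \eqref{ito}, if $m$ is $C^j$ there, then all moments of the $U_i$ are $C^{j+1}$, and so is $R$. Hence $m$ is smooth on that interval, as in \cite[Theorem 2]{AC}. Differentiating $A_1+\lambda A_0=0$ then gives
\begin{equation}\label{density}
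\kappa\,m'=Q+\lambda'.
\end{equation}

\begin{lemma}\label{ends}
Let $m$ correspond to $\mu_P$, and let $t_M=\xi'(q_M)$.
\begin{itemize}
\item[$(i)$] If $q_M$ is not isolated in $\supp\mu_P$, then $h(t_M)=0$ and $m(t_M-)=R(t_M)$.
\item[$(ii)$] If $\xi''(0)>0$ and $\supp\mu_P=[0,q_M]$ with $q_M>0$, then $m=R$ on $[0,t_M)$, and
\[
\Phi_{xx}(0,0)=\xi''(0)^{-1/2},\qquad m(0)=\frac{\xi'''(0)}{2\xi''(0)^{3/2}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In case $(i)$, $\Gamma-q$ vanishes along a sequence increasing to $t_M$. By Rolle's theorem, so does $h$. Thus $h$ and its left derivative vanish at $t_M$. In case $(ii)$, $h=0$ on $[0,t_M]$. The claims follow from \eqref{hprime} and $U_3(0)=0$.
\end{proof}

We turn to Propositions \ref{logconvex} and \ref{flat}. Fix $t>0$. Any $m\in\mathcal M$ is an $L^1$ limit of positive step functions $m_n\in\mathcal M$, with a common $T$, that are constant near $t$ and satisfy $m_n(t)\to m(t)$. All moments converge along such a sequence. So it suffices to prove the non-strict inequalities for a positive step function that is constant near $t$.

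We use the notation of Section \ref{sec2} and put $K=\nu+k$. For $x\geq0$, the function $K$ is nondecreasing and $K\geq x/t$. Let $\la\cdot\ra$ and $\Cov$ refer to the probability measure on $(0,\infty)$ with density proportional to $w=C^2\rho$. We have $\rho_x/\rho=z-K$, so $w_x/w=-3z-K$. Since $w$ has Gaussian decay,
\begin{equation}\label{ibp}
\la f_x\ra=\la f\,(3z+K)\ra
\end{equation}
whenever $f(0)=0$ and $f,f_x$ have polynomial growth. Set
\[
\psi=4z^2-2c,\qquad H=z^2+c-2Y,\qquad g=3z^2+zK-z_x.
\]
Then $\ell=\la\psi\ra$, and $\la g\ra=0$ by \eqref{ibp}. We also have
\begin{equation}\label{gpsi}
\tfrac32g-\psi=\tfrac12(z^2+c)+\tfrac32(zK-Y)
\end{equation}
and
\[
(z^2+c)_x=2zY,\qquad(zK-Y)_x=z_xK+z\nu_x+D,\qquad H_x=2D.
\]
By Proposition \ref{shape}, the functions $z^2$, $-c$, $K^2$, $-\nu_x$, $H$ and $\frac32g-\psi$ are nondecreasing on $(0,\infty)$. Any two of them have nonnegative covariance, by Chebyshev's inequality.

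\begin{lemma}\label{cov}
$\Cov(z^2,K^2)\geq\frac49\la z^2K^2\ra$.
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $\la\cdot\ra$. The ratio $F_x/B_x$ is proportional to $C\rho$, whose logarithmic derivative is $-z-K\leq0$. Since $F(0)=B(0)=0$, the ratio $F/B$ is nonincreasing. Likewise $k_x/B_x=Y/C$ is nondecreasing by Proposition \ref{shape}$(ii)$, and hence so is $k/B$. With Proposition \ref{shape}$(iv)$, this shows that $z/B$ and $K/B$ are nondecreasing. Therefore $z^2=F^2f_1$ and $K^2=F^2f_2$, where $f_1,f_2$ are nonnegative and nondecreasing.

Under $\la\cdot\ra$, the variable $F$ is uniform on $[0,1]$. So $\la f\ra_*=3\la F^2f\ra$ defines a probability measure with $\la F^2\ra_*=3/5$. Chebyshev's inequality for this measure gives
\[
\la z^2\ra\la K^2\ra=\tfrac19\la f_1\ra_*\la f_2\ra_*\leq\tfrac19\la f_1f_2\ra_*,\qquad
\la z^2K^2\ra=\tfrac13\la F^2f_1f_2\ra_*\geq\tfrac15\la f_1f_2\ra_*.
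\]
Hence $\la z^2\ra\la K^2\ra\leq\frac59\la z^2K^2\ra$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{logconvex}]
As in \cite{Lop}, we differentiate in time with $B$ held fixed. Write $\dot f=f_t-kf_x$. From \eqref{BC} we get $\dot C=YC$ and $\dot z=zY-\frac12Y_x$. Thus
\[
\dot\psi=Y\psi+4zD.
\]
Since $\log\rho=m\Phi+\log v$,
\[
\frac{\dot\rho}\rho=-\tfrac12(c+m^2B^2)+\tfrac12(\nu^2-\nu_x)-k(mB-\nu)=\tfrac12(K^2-\nu_x)-\tfrac12(z^2+c).
\]
Consequently $w_t-(kw)_x=\dot w-Yw=\frac12(K^2-\nu_x-H)w$. Because $k(t,0)=0$, for $f=1$ and $f=\psi$ we have
\[
\frac d{dt}\int_0^\infty fw\,dx=\int_0^\infty\big(\dot fw+f\,(w_t-(kw)_x)\big)\,dx.
\]
Therefore
\begin{equation}\label{Qid}
Q=\frac d{dt}\la\psi\ra=\la Y\psi\ra+4\la zD\ra-\tfrac12\Cov(\psi,H)+\tfrac12\Cov(\psi,K^2-\nu_x).
\end{equation}

We bound the terms in turn. First, \eqref{ibp} with $f=zY$ gives
\[
\la Y\psi\ra=2\la Y^2-zKY\ra-2\la zD\ra\geq-\tfrac12\la z^2K^2\ra-2\la zD\ra.
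\]
Second, \eqref{ibp} with $f=zH$ gives $\Cov(g,H)=2\la zD\ra$. Since $\Cov(\frac32g-\psi,H)\geq0$,
\[
\Cov(\psi,H)\leq3\la zD\ra.
\]
Third, by monotonicity and Lemma \ref{cov},
\[
\Cov(\psi,K^2-\nu_x)\geq4\Cov(z^2,K^2)\geq\tfrac{16}9\la z^2K^2\ra.
\]
Inserting these bounds in \eqref{Qid}, we obtain
\[
Q\geq\frac7{18}\la z^2K^2\ra+\frac12\la zD\ra\geq\frac7{18t^2}\la x^2z^2\ra=\frac7{72t^2}\,\frac{\e X_t^2U_3^2}{\e U_2^2}.
\]
This passes to every $m\in\mathcal M$. The right side is positive, because $X_t$ has a positive density and, by \eqref{basic}, $\Phi_{xxx}(t,\cdot)$ is not identically zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
On $(0,\infty)$, the function $m^2B^2+c$ has derivative $-2ck\leq0$ and tends to $m^2$. The function $z^2+c$ is nondecreasing, with limit at most $1$. Hence
\begin{equation}\label{sandwich}
m^2\leq m^2B^2+c\leq z^2+c\leq1.
\end{equation}
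This gives $C\geq m(1-B^2)$. Integrating by parts and using $z+K\geq mB$, we find
\[
\int_0^\infty C^2\rho=\int_0^\infty B(z+K)C\rho\geq\int_0^\infty mB^2C\rho\geq\int_0^\infty(m-C)C\rho.
\]
Thus $\e U_2^2\geq\frac m2\e U_2\geq\frac{m^2}2(1-\Gamma)$, which proves $(i)$.

Averaging \eqref{gpsi}, and using \eqref{sandwich} and $Y\leq1-m$, we get
\begin{equation}\label{ell}
-\ell\geq\tfrac12-\tfrac52(1-m)+\tfrac32\la zK\ra.
\end{equation}
Here $\la zK\ra\geq\e|X_tU_2U_3|/(2tA_0)$, and this lower bound has a positive limit under the approximation. This proves $(ii)$.

For $(iii)$, let $\eta=1-m+|\ell+\frac12|$ and $S=1-z^2$. All implied constants are absolute. By \eqref{ell}, $\la zK\ra=O(\eta)$. By \eqref{sandwich} and Proposition \ref{shape}, uniformly in $x$,
\[
c=S+O(\eta),\qquad z_x=S+O(\eta),\qquad z_{xx}=-2zc+Y_x=-2zS+O(\eta).
\]
We have $C_x/C=-2z$, $C_{xx}/C=4z^2-2z_x$ and $C_{xxx}/C=-8z^3+12zz_x-2z_{xx}$. Substitution in $A_2$ and $A_3$ gives
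\[
a_2=\la16-96S+90S^2\ra+O(\eta),\qquad a_3=\la64-1248S+3600S^2-2520S^3\ra+O(\eta).
\]
For $j=0,1,2$, formula \eqref{ibp} with $f=zS^j$ gives $(2j+4)\la S^{j+1}\ra=(2j+3)\la S^j\ra+O(\eta)$. So the first three moments of $S$ are $\frac34$, $\frac58$ and $\frac{35}{64}$, up to $O(\eta)$. It follows that $a_2=\frac14+O(\eta)$ and $a_3=-\frac18+O(\eta)$. The claim for $a_1=\ell$ is trivial.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
$(i)$ We compare the two endpoints of a gap, as in \cite{Zhou,Lop}. If the claim fails, then $I$ contains two support points $q(a)<q(b)$ with no support point between them. On $(a,b)$ the function $m$ is constant, so $h''=Q+\lambda'>0$ by Proposition \ref{logconvex}. Proposition \ref{opt} gives $h(a)\leq0$ and $h(b)\leq0$. Hence $\Gamma'<q'$ on $(a,b)$. This contradicts $\Gamma(b)-\Gamma(a)=q(b)-q(a)$.

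$(ii)$ Since $0$ is in the support, $(i)$ gives $\supp\mu_P=[0,q_M]$. If $q_M=0$, then $\Gamma'(0)=1$, and Proposition \ref{opt} forces $\xi''(0)\leq1$. If $q_M>0$, then by \eqref{ito} and $\e U_2(T)=1-\Gamma(T)$,
\[
\Phi_{xx}(0,0)=\e U_2(T)+\int_0^Tm\Gamma'=1-\int_0^T(1-m)\Gamma'<1.
\]
Lemma \ref{ends}$(ii)$ then gives $\xi''(0)>1$, the value of $\mu_P(\{0\})$, and $m=R$ on $[0,t_M)$. The density is smooth, and it is positive by \eqref{density} and Proposition \ref{logconvex}.

Suppose that $q_M>0$ is not an atom. By Lemma \ref{ends}$(i)$, $h(t_M)=0$ and $R(t_M)=1$. So the right derivative of $h$ vanishes at $t_M$. As $h''=Q+\lambda'>0$ on $(t_M,T)$, we get $\Gamma>q$ there. Then $t_M$ does not maximize $G$, which contradicts Proposition \ref{opt}.

$(iii)$ Propositions \ref{flat}$(i)$ and \ref{opt} show that, for any mixture,
\begin{equation}\label{univ}
(1-u)\,\xi''(u)\,\mu_P([0,u])^2\leq2\qquad\text{for all }u\in\supp\mu_P\setminus\{0\}.
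\end{equation}
Fix $\gamma\in(1,1/\alpha)$, and take $u_0\in(0,1)$ with $3(1-u_0)^{1-\gamma}>24$. Let $\xi''$ be the Taylor polynomial of degree $n$ of $3(1-ru)^{-\gamma}$, where $1/\gamma<r<1$. Its coefficients are positive. Since $\alpha\gamma<1$, the function $(1-ru)^{\alpha\gamma}$ has a strictly negative second derivative on $[0,1]$. So if $r$ is close to $1$ and then $n$ is large, $(\xi'')^{-\alpha}$ is concave on $[0,1]$, and
\[
(1-u)\xi''(u)>2\ \text{ on }[0,u_0],\qquad(1-u_0)\xi''(u_0)>24.
\]
As $\xi''(0)=3>1$, we have $q_M>0$. Then \eqref{univ} at $q_M$ gives $q_M>u_0$. If the support were connected, it would contain $u_0$, and Lemma \ref{ends}$(ii)$ would give $\mu_P(\{0\})^2=\gamma^2r^2/12>1/12$. This contradicts \eqref{univ} at $u_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The moment computation at $q_M$ below follows \cite{AC}. Bounds on the resulting ratio of moments were obtained for the SK model in \cite{Lop} and for measures with two atoms in \cite{Zhou2}.

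\begin{proof}
Suppose that $q_M$ is not isolated. Let $S=\cosh^{-2}X_{t_M}$ and $s=\e S^3/\e S^2$. At time $t_M$ we have $m=1$, $U_2=S$ and $U_3^2=4S^2(1-S)$. Lemma \ref{ends}$(i)$ and Proposition \ref{opt} give
\[
\e S=1-q_M,\qquad\e S^2=\frac1{\xi''(q_M)},\qquad\mu_P(\{q_M\})=1-R(t_M)=3-\frac{4+\lambda_M}{2s}.
\]
By Proposition \ref{flat}$(ii)$, $4-6s=\ell(t_M)<-1/2$, that is, $s>3/4$. Since $S$ is not constant, the Cauchy--Schwarz inequality gives $s>\e S^2/\e S$. These two bounds prove \eqref{jump}, and hence the sufficiency of \eqref{half}.

For the last assertion we use the inequality
\[
\int\xi\,d\mu_P\geq\xi(1)-\sqrt{2\xi(1)\log2}
\]
from \cite[Section 4.3]{AC}. If $\xi(1)\geq8\log2$, it yields $\xi''(q_M)\geq2\xi(q_M)\geq\xi(1)$. If also $\xi(1)^2\geq2\xi'''(1)$, then \eqref{half} follows.
\end{proof}

To recover the range \eqref{ACcond}, note that $(\e S)^2\leq\e S^2$ gives $(1-q_M)\xi''(q_M)\leq\xi''(q_M)^{1/2}$. So \eqref{jump} implies
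\[
\mu_P(\{q_M\})>3\Big(1-\frac23\sqrt{\xi''(q_M)}-\frac{\xi'''(q_M)}{6\,\xi''(q_M)^{3/2}}\Big),
\]
and the right side is nonnegative under \eqref{ACcond}.

\subsection{Proof of Theorem \ref{thm3}}

By \eqref{hprime}, we want $R$ to increase from $0$ to a maximum value of exactly $1$, with $m=R$ until this maximum is reached. We shall get this from a function $\lambda$ that increases, stays near $1/2$ for a long time, and then turns down sharply. The next lemma, proved in the Appendix, provides it.

\begin{lemma}\label{profile}
There is an absolute constant $C_0$ with the following property. For every $M\geq1$ there is $\eps\in(0,1/M)$ for which one can find an even polynomial mixture $\xi_0$ with $\xi_0''(0)>0$, and times $t_1<t_2$ with $t_1$ arbitrarily large, such that $q_0=(\xi_0')^{-1}$ and $\lambda_0=-(\log q_0')'$ satisfy
\begin{itemize}
\item[$(a)$] $\lambda_0(0)=0$, $\lambda_0'>0$ on $[0,t_1]$, and $\int_0^{t_1}\lambda_0>(\frac12-\eps)t_1$;
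\item[$(b)$] $\lambda_0''<-M\eps$ on $[t_1,t_2]$;
\item[$(c)$] $0\leq\lambda_0<\frac12+C_0\eps$ on $[0,\infty)$, and $\lambda_0<\frac12-3\eps$ on $[t_2,\infty)$.
\end{itemize}
The same holds with an even entire mixture $\xi_0$ that has $\beta_p\neq0$ for all even $p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3}]
We take $M$ large, so that $\eps$ is small, and then $t_1$ large depending on $\eps$. The constants implied by $O(\eps)$ are absolute.

\smallskip
\emph{Step 1: a fixed point.} Let $\mathcal K$ be the set of nondecreasing functions $n:[0,t_2)\to[0,1]$, taken right-continuous. It is a compact convex subset of $L^1[0,t_2]$. For $(n,\theta)\in\mathcal K\times[\frac12,2]$, put $\tau_i=t_i/\theta$ and
\[
\lambda(t)=\theta\lambda_0(\theta t),\qquad m(t)=n(\theta t)\ \text{ for }t<\tau_2,\qquad m(t)=1\ \text{ for }t\geq\tau_2.
\]
Define $R\geq0$ by \eqref{defR} from this $m$ and this $\lambda$, and let $\bar R(t)=\max_{[0,t]}R$. Consider the map
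\[
(n,\theta)\mapsto\Big(\min\{1,\bar R(\cdot/\theta)\},\ \Pi\big(\theta+1-\bar R(\tau_2)\big)\Big),
\]
where $\Pi$ is the projection of $\R$ onto $[\frac12,2]$. It sends $\mathcal K\times[\frac12,2]$ into itself. It is continuous, because $R\in C[0,2t_2]$ depends continuously on $(n,\theta)$. By Schauder's theorem it has a fixed point, which we consider from now on. Thus $m=\min\{1,\bar R\}$ on $[0,\tau_2)$, and
\begin{equation}\label{alt}
\bar R(\tau_2)>1\ \Longrightarrow\ \theta=\tfrac12,\qquad\qquad\bar R(\tau_2)<1\ \Longrightarrow\ \theta=2.
\end{equation}
The function $m$ is continuous on $[0,\tau_2)$. Since $\lambda(0)=0$ and $U_3(0)=0$, we have $m(0)=R(0)=0$. Write
\[
f=\ell+\lambda=\kappa\,(R-m).
\]
By Proposition \ref{logconvex} and $(a)$,
\begin{equation}\label{incr}
f\text{ is strictly increasing on each subinterval of }[0,\tau_1]\text{ where }m\text{ is constant.}
\end{equation}

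\smallskip
\emph{Step 2: $\bar R(\tau_2)\leq1$, and $m=R$ on $[0,\tau_1]$.} Suppose that $\bar R(\tau_2)\geq1$. Let $\tau_*\in(0,\tau_2]$ be the first time at which $R=1$. Then $m(\tau_*)=1$ and $f(\tau_*)=0$. Proposition \ref{flat}$(ii)$ gives $\lambda(\tau_*)>1/2$. By $(c)$, we conclude that
\begin{equation}\label{thetalow}
\bar R(\tau_2)\geq1\ \Longrightarrow\ \theta>(1+2C_0\eps)^{-1}>\tfrac12.
\end{equation}
With \eqref{alt}, this shows that $\bar R(\tau_2)\leq1$. Hence $m=\bar R$ and $f\leq0$ on $[0,\tau_2)$.

Suppose that $f(t)<0$ for some $t\leq\tau_1$. Let $a$ be the last zero of $f$ before $t$. Since $R<\bar R$ on $(a,t]$, the function $m=\bar R$ is constant on $[a,t]$. This contradicts \eqref{incr}. So $f=0$ on $[0,\tau_1]$.

\smallskip
\emph{Step 3: $\bar R(\tau_2)=1$, and $m(\tau_1)=1-O(\eps)$.} By Step 2, $(a)$ and $\Gamma'(0)\leq1$,
\begin{equation}\label{upper}
\Gamma'(\tau_1)=\Gamma'(0)\exp\Big(-\int_0^{t_1}\lambda_0\Big)\leq e^{-(1/2-\eps)t_1}.
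\end{equation}
We compare this with a lower bound. Let $m_1=m(\tau_1)$. By $(a)$ we have $\lambda_0(t_1)>\frac12-\eps$. Since $U_2\leq1$, it follows that $m_1=R(\tau_1)\geq\lambda(\tau_1)/2\geq1/10$. On the event $E=\{|X_{\tau_1}|\leq1/2\}$ we have $|U_1(\tau_1)|\leq1/2$, so $U_2(\tau_1)\geq3/40$ by Proposition \ref{flat}$(i)$.

Up to time $\tau_1$, the drift of $X$ is bounded by $m_1$. Let $Z$ be the Girsanov density that makes $X$ a Brownian motion on $[0,\tau_1]$. Then $\e Z^{1+\eps}\leq\exp(\eps(1+\eps)m_1^2\tau_1/2)$, and H\"older's inequality gives
\[
\p(|W_{\tau_1}|\leq\tfrac12)=\e Z1_E\leq\p(E)^{\eps/(1+\eps)}\,e^{\eps m_1^2\tau_1/2}.
\]
Therefore
\[
\Gamma'(\tau_1)\geq\Big(\frac3{40}\Big)^2\,\p(|W_{\tau_1}|\leq\tfrac12)^{1+1/\eps}\exp\Big(-\frac{(1+\eps)m_1^2\,t_1}{2\theta}\Big).
\]
The probability on the right is of order $t_1^{-1/2}$, uniformly in $\theta\in[\frac12,2]$. If $t_1$ is large enough in terms of $\eps$, comparison with \eqref{upper} yields $(1+\eps)m_1^2/\theta\geq1-3\eps$. Hence
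\begin{equation}\label{thetaup}
\theta\leq(1+5\eps)\,m_1^2<2.
\end{equation}
By \eqref{alt} and Step 2, $\bar R(\tau_2)=1$. In particular $\tau_*$ exists. Now \eqref{thetalow}, \eqref{thetaup} and $(c)$ give
\begin{equation}\label{near}
m_1=1-O(\eps),\qquad\lambda\leq\tfrac12+O(\eps)\ \text{ on }[0,\infty),\qquad\lambda<\tfrac12\ \text{ on }[\tau_2,\infty).
\end{equation}
By Proposition \ref{flat}$(ii)$, $f<0$ on $[\tau_2,\infty)$. Thus $\tau_*<\tau_2$, the function $m$ is continuous on $[0,\infty)$, and $f\leq0$ everywhere. Also $\tau_*\geq\tau_1$, by \eqref{incr} and Step 2.

\smallskip
\emph{Step 4: $m=R$ on $[0,\tau_*]$.} We claim that there is no interval $[a,b]\subset[\tau_1,\tau_*]$, $a<b$, on which $m$ is constant and for which $f(a)=f(b)=0$. On such an interval, $\ell$ is increasing by Proposition \ref{logconvex}. So by \eqref{near},
\[
\ell\geq\ell(a)=-\lambda(a)\geq-\tfrac12-O(\eps).
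\]
Also $1-m=O(\eps)$, so $\ell\leq-\frac12+O(\eps)$ by Proposition \ref{flat}$(ii)$. Proposition \ref{flat}$(iii)$ and \eqref{plateau} now give
\[
\ell''=-\tfrac18+\tfrac38-\tfrac14+O(\eps)=O(\eps).
\]
By $(b)$, $\lambda''<-M\eps/8$ on $[a,b]$. For $M$ large, $f$ is therefore strictly concave on $[a,b]$, and so it is positive on $(a,b)$. This contradicts $f\leq0$ and proves the claim.

If $f$ were negative somewhere in $[\tau_1,\tau_*]$, the closure of that component of $\{f<0\}$ would be an interval of the excluded kind. Hence $f=0$ on $[0,\tau_*]$. The claim and \eqref{incr} then show that $m$ is strictly increasing on $[0,\tau_*]$. It is smooth on this closed interval, because $m=R$ there. Finally, $R$ is $C^1$ because $m$ is continuous, and $R$ has a maximum at $\tau_*$. So the left derivative of $m$ at $\tau_*$ is zero.

\smallskip
\emph{Step 5: the mixture.} Define
\[
r=\frac{\Gamma'(0)}{\theta q_0'(0)}>0,\qquad\xi(u)=\frac r\theta\,\xi_0\Big(\frac ur\Big).
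\]
Since $\xi_0$ is entire, $\xi$ is a mixture, and the same degrees occur in $\xi$ and $\xi_0$. The inverse of $\xi'$ is $q(t)=rq_0(\theta t)$. Thus $-(\log q')'=\lambda$ and $q'(0)=\Gamma'(0)$, which gives $\log(\Gamma'(t)/q'(t))=\int_0^tf$. As $\Gamma(0)=q(0)=0$, we obtain
\[
\Gamma=q\ \text{ on }[0,\tau_*],\qquad\Gamma\leq q\ \text{ on }[\tau_*,\infty).
\]
In particular $q(\tau_*)=\e\tanh^2X_{\tau_*}<1$, so $\tau_*<\xi'(1)$. The formula $\mu([0,u])=m(\xi'(u))$ therefore defines a probability measure on $[0,1]$, with support $[0,q(\tau_*)]$. Its function $G$ vanishes on $[0,\tau_*]$ and is nonpositive afterwards. By Proposition \ref{opt}, $\mu=\mu_P$.

Since $m(0)=0$ and $m(\tau_*)=1$, Step 4 shows that $\mu_P$ has a density with the stated properties. By \eqref{near}, $\xi'''/(\xi'')^2\leq\frac12+O(\eps)$, and this is at most $\frac12+\delta$ when $M$ is large.
\end{proof}

\section*{Appendix}

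Here we prove Lemma \ref{profile}. Let $L$ and $N$ be large integers, let $\eps=L^2e^{-3L}$, and define $\xi_0$ by $\xi_0(0)=\xi_0'(0)=0$ and
\[
\xi_0''(u)=4(1-\eps)\sum_{0\leq j<N}u^{2j}+4\sum_{N\leq j<LN}u^{2j}.
\]
Clearly $\lambda_0\geq0$, $\lambda_0(0)=0$ and $\lambda_0'(0)>0$. We choose $L$ depending on $M$, and then let $N\to\infty$. The symbols $O$ and $o$ refer to $L\to\infty$ unless stated otherwise.

Put $u=q_0(t)=e^{-y/2N}$, so that $y$ decreases as $t$ increases. Let
\[
g(y)=1-\eps+\eps e^{-y}-e^{-Ly},\qquad s(y)=N(1-e^{-y/N}),\qquad\chi_N=\frac s{2g},\qquad\chi=\frac y{2g}.
\]
The singularities at $y=0$ are removable, and $\chi_N=2N/\xi_0''(u)$. Hence
\[
\lambda_0=e^{y/2N}\chi_N'(y),\qquad\frac d{dt}=-e^{y/2N}\chi_N(y)\frac d{dy}.
\]
As $N\to\infty$, uniformly for $y$ in compact sets,
\begin{equation}\label{lim}
\lambda_0\to\chi',\qquad\frac{d\lambda_0}{dt}\to-\chi\chi'',\qquad\frac{d^2\lambda_0}{dt^2}\to\chi\chi'\chi''+\chi^2\chi'''.
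\end{equation}
Let $t_1$ correspond to $y_1=3+(\log L)/2L$, and let $t_2$ correspond to $y=2$. Note that $L^2e^{-Ly_1}=\eps/\sqrt L$. We treat four ranges of $y$.

\smallskip
\emph{The range $y\geq4$.} The sign of $-d\lambda_0/dt$ is that of
\[
2\chi_N''+\frac{\chi_N'}N=-\frac{s'}{2Ng}+\Big(2s'+\frac s{2N}\Big)\Big(\frac1g\Big)'+s\Big(\frac1g\Big)''.
\]
Uniformly in this range, $(1/g)'$ and $-(1/g)''$ both equal $(1+o(1))\eps e^{-y}$. For large $N$ we have $s\geq3$ and $2s'+s/2N\leq3s/4$. Thus $d\lambda_0/dt>0$.

\smallskip
\emph{The range $2\leq y\leq4$.} Here $1/g$ differs from $2-g$ by $O(L^3e^{-4L})=o(\eps)$ in the $C^3$ norm. Consequently
\begin{align*}
\chi'&=\tfrac12-\tfrac12(Ly-1)e^{-Ly}+O(\eps),\\
\chi''&=-\tfrac\eps2(y-2)e^{-y}+\tfrac12L(Ly-2)e^{-Ly}+o(\eps),\\
\chi'''&=-\tfrac12L^2(Ly-3)e^{-Ly}+O(\eps).
\end{align*}
The first line gives $\chi'\leq\frac12+O(\eps)$. The second gives $\chi''<0$ on $[y_1,4]$. On $[2,y_1]$ we have $L^3e^{-Ly}\geq\eps\sqrt L$. So on that interval $\chi''=o(L^3e^{-Ly})$ and $\chi'''=-(\frac y2+o(1))L^3e^{-Ly}$, while $\chi=\frac y2+o(1)$ and $\chi'=\frac12+o(1)$. For large $L$, it follows that
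\[
\chi\chi'\chi''+\chi^2\chi'''\leq-\tfrac12\eps\sqrt L<-M\eps\qquad\text{on }[2,y_1].
\]

\smallskip
\emph{The range $-1\leq y\leq2$.} Write
\[
\chi(y)=\frac{b(Ly)}{2L\,(1-\eps\omega(y))},\qquad b(x)=\frac x{1-e^{-x}},\qquad\omega(y)=\Big(\sum_{0\leq j<L}e^{-jy}\Big)^{-1}.
\]
The function $b$ is positive and convex, with $0<b'<1$. Also $0<\omega\leq1$ and $|\omega'|\leq L$. Hence, for large $L$,
\[
\chi'(y)\leq\tfrac12b'(2L)+O(L\eps)=\tfrac12-(1+o(1))Le^{-2L}<\tfrac12-3\eps.
\]

\smallskip
\emph{The range $y\leq-1$.} Here $u^{2N}\geq e$. So $\xi_0''(u)\geq4Ne^{L-1}$ and $\xi_0'''(u)\leq2LN\xi_0''(u)$. This gives $\lambda_0\leq Le^{1-L}/2<1/4$.

\smallskip
By \eqref{lim}, these estimates prove $(b)$, $(c)$ and the monotonicity in $(a)$ for all large $N$. It remains to bound the integral in $(a)$. Let $u_1=e^{-y_1/2N}$. For $y\geq y_1$ we have $1/2\leq g\leq1$, and $\xi_0''(u)=4g/(1-u^2)$. As $N\to\infty$ with $L$ fixed,
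\[
\int_0^{t_1}\lambda_0=\log\frac{\xi_0''(u_1)}{\xi_0''(0)}=\log N+O(1),\qquad\log N-O(1)\leq t_1=\xi_0'(u_1)\leq2\log N+O(1).
\]
Thus $t_1\to\infty$, and $(a)$ holds for all large $N$.

For the last sentence of the lemma, add $\eta(\cosh u-1)$ to $\xi_0$, with $\eta>0$ small, and let $t_1,t_2$ correspond to the same values of $u$ as before. The two bounds used for $y\leq-1$ remain true. On the compact range $0\leq u\leq e^{1/2N}$, all the strict inequalities persist by continuity. \qed

\end{document}
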